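\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ind}{\operatorname{ind}}

\title[Undecidability for Fourier coefficients]{Undecidability for the Fourier coefficients of modular forms and sums of eta-quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every even $k\ge 2$, no algorithm decides whether a holomorphic modular form of weight $k$ with Gaussian integer coefficients has a vanishing Fourier coefficient. This holds even at one fixed level. We also prove that no algorithm decides whether a sequence
$$P_1(n)g_1(n)+\cdots+P_R(n)g_R(n)$$
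is nonnegative, or whether its signs are eventually periodic, where the $P_i$ are integer polynomials and the $g_i(n)$ are the coefficients of holomorphic eta-quotients of level $4$. The same is true for quasimodular forms of level one.

\smallskip\noindent\textbf{2020MSC}. 11F30, 11F20, 11U05, 11P32.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $q=e^{2\pi i\tau}$ and $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$. An eta-quotient is a product
$$\prod_{r=1}^R\eta(m_r\tau)^{\delta_r}$$
with positive integers $m_r$ and integers $\delta_r$. Its weight is $\frac12\sum_r\delta_r$.

Under a condition on the poles, the circle method describes its Fourier coefficients. Sussman \cite{Sus} obtained an exact formula in negative weight, and Chern \cite{Che} obtained an asymptotic formula in nonnegative weight. In weight zero, Sills \cite{Sil} turned the method into an algorithm.

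A main use of such formulas is to find the signs and the zeros of the coefficients. One shows that the main term exceeds the error beyond an explicit point, and computes the remaining coefficients. Chern supplied an explicit error bound for this purpose; see Bringmann, Han, Heim and Kane \cite{BHHK} for later work on sign patterns. Chern also observed that the main term may be absent. This happens for every holomorphic eta-quotient, and main terms can also cancel when several eta-quotients are compared.

One is thus led to ask whether some other procedure always succeeds. Identities and congruences between modular forms can be decided by Sturm's bound \cite{Stu}. Jenkins and Rouse \cite{JR} found an analogous bound for nonnegativity of modular forms of level one, and Cohn and Triantafillou \cite{CT} described a practical positivity test in higher level. The question whether a given form has a vanishing coefficient goes back to Lehmer \cite{Leh}, who asked it for $\eta(\tau)^{24}$.

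The earlier work closest to ours is that of Craig, van Ittersum and Ono \cite{CIO}. Motivated by an analogy with Hilbert's tenth problem, and building on an observation of Leli\`evre, they constructed quasimodular forms whose coefficients are nonnegative and, for $n\ge2$, vanish exactly at the primes. Gomez \cite{Gom} detected some related sets in the same way. We owe to these papers the idea of controlling the factorization of $n$ by a nonnegative divisor sum. In another direction, Karimov, Nieuwveld and Ouaknine \cite{KNO} showed, assuming Lehmer's conjecture, that the first-order theory of the ordered natural numbers with the absolute value of Ramanujan's tau function is undecidable. That result allows arbitrary quantifiers, whereas our questions have a single variable $n$ and are linear in the coefficients.

Our aim is to show that the general problems of vanishing and of signs have no algorithmic solution.

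\subsection{The main results and some remarks}

A set $S\subseteq\Z$ is \emph{computably enumerable} if some algorithm lists its elements. There are such sets for which no algorithm decides membership.

The first theorem concerns classical holomorphic modular forms of a single weight.

\begin{theorem}\label{th:zero}
Let $k\ge2$ be even and let $S\subseteq\Z$ be computably enumerable. There exist a power of two $N$ and forms $F_0,F_1,F_2,W\in M_k(\Gamma_1(N))$ with integer Fourier coefficients such that, for $t\in\Z$, the form
$$F_0+tF_1+t^2F_2+\sqrt{-1}\,W$$
has no vanishing Fourier coefficient if $t\notin S$, and infinitely many if $t\in S$.

Consequently, for a suitable fixed $N$, no algorithm decides whether a form in $M_k(\Gamma_1(N))$ with coefficients in $\Z[\sqrt{-1}]$ has a vanishing coefficient.
\end{theorem}

Here a form is specified by its coefficients up to Sturm's bound. The second theorem concerns signs. As usual, $\sigma_s(n)=\sum_{d\mid n}d^s$.

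\begin{theorem}\label{th:sign}
Let $S\subseteq\Z$ be computably enumerable. There exist sequences $A_0,A_1,A_2$, each a finite sum
\begin{equation}\label{eq:shape}
\sum_{j\ge1}P_j(n)\,\sigma_{2j+1}(n)\qquad\text{with }P_j\in x\Z[x],
\end{equation}
such that the following holds for $t\in\Z$ and $a_t(n)=A_0(n)+tA_1(n)+t^2A_2(n)$.
\begin{enumerate}[\rm(i)]
\item If $t\notin S$, then $a_t(n)>0$ for all $n\ge1$.
\item If $t\in S$, then $a_t(n)<0$ for infinitely many $n$, while $a_t(n)>0$ outside a set of density zero.
\end{enumerate}
In particular, the signs of $a_t(n)$ are eventually periodic if and only if $t\notin S$.
\end{theorem}

Some comments are in order.

\begin{enumerate}[\noindent 1.]
\item In Section \ref{sec:app} we translate both theorems into statements about eta-quotients. We also treat polynomials in the Eisenstein series $E_2,E_4,E_6$, and linear inequalities among partition functions.

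\item In Theorem \ref{th:zero}, any irrational number may replace $\sqrt{-1}$. Equivalently, one cannot decide whether two forms of weight $k$ with integer coefficients have a vanishing coefficient at a common index. Weight $2$ is the least positive integral weight in which this can occur, since almost all coefficients of a form of weight one vanish \cite{DS}.

\item The family in Theorem \ref{th:sign} cannot be made linear in $t$, because the $t$ for which $A_0+tA_1$ is a positive sequence form an interval.

\item We record what is not proved. The theorems say nothing about a single eta-quotient, about cusp forms, or about Lehmer's conjecture itself. The vanishing problem for one form of one weight with \emph{rational} integer coefficients is left open, although Theorem \ref{th:app1} settles it for two weights. Theorem \ref{th:sign} uses several weights and nonconstant polynomials $P_j$.

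\item Both proofs store a solution of a Diophantine equation in the prime factors of $n$. The difficulty is to exclude every other factorization of $n$. In Theorem \ref{th:zero}, the divisors are distinguished by their residue classes, and the unwanted factorizations are removed by a congruence. In Theorem \ref{th:sign}, no residue classes are available, so the divisors are distinguished by their sizes.
\end{enumerate}

\subsection{Notation}

We write $M_k(\Gamma)$ and $M^!_k(\Gamma)$ for the spaces of holomorphic and weakly holomorphic modular forms of weight $k$ on $\Gamma$. The \emph{odd part} and the \emph{even part} of a $q$-series consist of its terms with odd and even exponents.

A polynomial is \emph{multilinear} if it has degree at most one in each variable. For $\bj=(j_1,\ldots,j_r)\in\Z_{\ge0}^r$ we put $|\bj|=\sum_i j_i$ and $z^{\bj}=\prod_i z_i^{j_i}$. The standard basis of $\Z^r$ is $\be_1,\ldots,\be_r$. The symbols $O$, $o$ and $\ll$ have their usual meanings, and $e(\alpha)=e^{2\pi i\alpha}$.

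\section{Diophantine sets, primes and Eisenstein series}

\subsection{Multilinear equations}

The theorem of Davis, Putnam, Robinson and Matiyasevich \cite{DPR,Mat} states that every computably enumerable $S\subseteq\Z$ has the form
$$S=\{t\in\Z: P(t,y)=0\text{ for some }y\in\Z^h\}$$
for a polynomial $P$ with integer coefficients. We use it as follows.

\begin{lemma}\label{le:dprm}
There are multilinear polynomials $f_1,\ldots,f_J\in\Z[x_1,\ldots,x_v]$, with $f_1=x_1+\cdots+x_v$, such that $t\in S$ if and only if the system
\begin{equation}\label{eq:system}
x_1=t,\qquad f_1(x)=\cdots=f_J(x)=0
\end{equation}
has a solution $x\in\Z^v$.
\end{lemma}

\begin{proof}
Introduce $1+\deg P$ copies of each variable of $P$, with linear equations saying that the copies agree. Let $x_1$ be a copy of $t$. In $P$, replace the $e$-th power of each variable by the product of its first $e$ copies. Finally, add one more variable and the equation saying that the sum of all variables is zero.
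\end{proof}

\subsection{Sums of primes}

We need two classical consequences of the circle method. The first is the Vinogradov--Hua theorem with the primes in fixed residue classes.

\begin{lemma}\label{le:hua}
Let $s\ge1$ be odd, let $m=2^s+1$, let $M\ge2$ be a power of two, and let $b_1,\ldots,b_m$ be odd. Every sufficiently large integer $X\equiv b_1^s+\cdots+b_m^s\pmod M$ equals $p_1^s+\cdots+p_m^s$ for some primes $p_i\equiv b_i\pmod M$.
\end{lemma}

\begin{proof}
For $s=1$ this is the three primes theorem in arithmetic progressions; see \cite{Kan} and the references there. In general, Hua's proof \cite[Theorems 11 and 12]{Hua} applies, and we check the places where the congruences enter.

Put $Y=X^{1/s}$ and $T(\alpha)=\sum_{p\le Y}(\log p)e(\alpha p^s)$, and let $T_i$ be the same sum restricted to $p\equiv b_i\pmod M$. Since $x\mapsto x^s$ permutes the odd classes modulo $M$,
$$T_i(\alpha)=\frac1M\sum_{a\bmod M}e\Big(-\frac{ab_i^s}{M}\Big)\,T\Big(\alpha+\frac aM\Big).$$
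As $M$ is fixed, Vinogradov's minor arc bound $T(\alpha)\ll Y(\log Y)^{-A}$ passes to $T_i$. Here $A$ can be made arbitrarily large by the choice of the major arcs. Hua's inequality
$$\int_0^1|T_i(\alpha)|^{2^s}d\alpha\ll Y^{2^s-s}(\log Y)^{O(1)}$$
also holds, because restricting the primes can only decrease the weighted number of solutions that the integral counts. By H\"older's inequality, the minor arcs contribute $o(Y^{m-s})$ to $\int_0^1T_1(\alpha)\cdots T_m(\alpha)e(-\alpha X)\,d\alpha$.

By the Siegel--Walfisz theorem, the major arcs contribute $(c\,\mathfrak S+o(1))Y^{m-s}$, where $c>0$ is a constant and $\mathfrak S$ is the product of the local densities. At odd primes these densities are those of the unrestricted problem. Their product is bounded below by a positive constant \cite[Theorem 12]{Hua}, since $m\ge3s$ and no odd prime $\ell$ satisfies $(\ell-1)\mid s$. The density at $2$ is $M\varphi(M)^{-m}$, because $x\mapsto x^s$ is a measure-preserving bijection from $b_i+M\Z_2$ to $b_i^s+M\Z_2$. Hence the integral is positive for large $X$.
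\end{proof}

\begin{lemma}\label{le:three}
Every sufficiently large odd integer $X$ is a sum of three distinct primes, each of the form $X/3+O(X^{3/4})$.
\end{lemma}

\begin{proof}
Let $H=X^{2/3}(\log X)^{60}$. The asymptotic formula in the three primes theorem with almost equal summands (see \cite{Zha,RAA}) gives $\gg H^2(\log X)^{-3}$ representations with $|p_i-X/3|\le H$. Only $O(H)$ of them have two equal summands.
\end{proof}

\subsection{Eisenstein series}

Let $M\ge8$ be a power of two, and put $N=4M^2$. For odd $d$, define $\ind d\in\Z/(M/4)\Z$ and $\epsilon(d)\in\{\pm1\}$ by
$$d\equiv\epsilon(d)\,5^{\ind d}\pmod M.$$

\begin{lemma}\label{le:eis}
Let $k\ge2$ be even and let $\nu$ be odd.
\begin{enumerate}[\rm(i)]
\item For each function $c\colon\Z/(M/4)\Z\to\Z$, there is a form in $M_k(\Gamma_0(N))$ with integer coefficients whose $n$-th coefficient is
$$\sum_{d\mid n}c(\ind d)\,d^{k-1}$$
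for all positive $n\equiv\nu\pmod{2M}$.
\item If $\sum a(n)q^n\in M_k(\Gamma_0(N))$, then $\sum_{n\equiv\nu\ (2M)}a(n)q^n\in M_k(\Gamma_1(N))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
$$\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}a&b\\c&d\end{pmatrix}\begin{pmatrix}1&-x\\0&1\end{pmatrix}
=\begin{pmatrix}a+cx&b+(d-a)x-cx^2\\c&d-cx\end{pmatrix}.$$
For $x\in\frac1{2M}\Z$, this shows that $f(\tau)\mapsto f(\tau+x)$ maps $M_k(\Gamma_0(N))$ into $M_k(\Gamma_1(N))$, and (ii) follows. For $x=\frac12$, it shows that taking odd and even parts preserves modularity on $\Gamma_0(N')$ whenever $4\mid N'$.

For (i), note that $5$ has order $M/2$ modulo $2M$. So there is a function $\tilde c\colon(\Z/2M\Z)^\times\to\Z$ with $\tilde c(5^{2i}\nu^{-1})=c(i)$ for all $i$. If $dd'=n\equiv\nu\pmod{2M}$, then
$$d/d'\equiv d^2\nu^{-1}\equiv5^{2\ind d}\nu^{-1}\pmod{2M}.$$
Hence the series
$$\sum_{d,d'\ge1\text{ odd}}\tilde c(d/d')\,d^{k-1}q^{dd'}$$
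has the required coefficients. On expanding $\tilde c$ in characters, it becomes a linear combination of the odd parts of the series $\sum_{d,d'\ge1}\chi(d)\overline\chi(d')d^{k-1}q^{dd'}$, where $\chi$ is primitive of conductor dividing $2M$. Up to a constant term, these are Eisenstein series in $M_k(\Gamma_0(N))$ \cite[\S\S4.5--4.6]{DiS}, unless $k=2$ and $\chi$ is trivial. In that case the odd part is $\sum_{n\text{ odd}}\sigma_1(n)q^n$, which lies in $M_2(\Gamma_0(4))$.
\end{proof}

\subsection{Sums of eta-quotients}

The ring of holomorphic modular forms of even weight on $\Gamma_0(4)$ is generated by the two holomorphic eta-quotients of weight $2$
$$U=\frac{\eta(4\tau)^8}{\eta(2\tau)^4}=\sum_{n\text{ odd}}\sigma_1(n)q^n,\qquad
V=\frac{\eta(2\tau)^{20}}{\eta(\tau)^8\eta(4\tau)^8}=\Big(\sum_{n\in\Z}q^{n^2}\Big)^4;$$
see \cite[Chapter 1]{Ono}. Since $U^aV^b=q^a+\cdots$, a form with rational coefficients is a polynomial in $U$ and $V$ over $\Q$. Spanning properties of eta-quotients were studied by Rouse and Webb \cite{RW}. We include a proof of the simple case that we need.

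\begin{lemma}\label{le:eta}
Let $a\ge2$ and let $k$ be even. Every $f\in M_k^!(\Gamma_0(2^a))$ with rational coefficients is a rational linear combination of eta-quotients of weight $k$.
\end{lemma}

\begin{proof}
For $a=2$, multiply $f$ by a power of $\eta(\tau)^{24}$ and use $U$ and $V$.

Let $a>2$, and suppose first that $f$ has only even exponents. Then $f(\tau/2)$ is modular for the subgroup of $\Gamma_0(2^{a-1})$ with even upper right entry, which has index two. It is also invariant under $\tau\mapsto\tau+1$. Thus it lies in $M^!_k(\Gamma_0(2^{a-1}))$, and induction applies. A general $f$ is $f_0+Uf_1$, where $f_0$ is the even part of $f$ and $f_1\in M^!_{k-2}(\Gamma_0(2^a))$ has only even exponents.
\end{proof}

\section{Vanishing coefficients}\label{sec:zero}

In this section we prove Theorem \ref{th:zero}. Fix the system \eqref{eq:system}, and put
$$s=k-1,\qquad m=2^s+1,\qquad r=2mv.$$

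\subsection{Labelling divisors by residue classes}

For $1\le i\le r$, let
$$g_i=(r+1)5^i,\qquad b_i=5^{g_i},\qquad\beta_i=b_i^s.$$
Choose a power of two
\begin{equation}\label{eq:M}
M>4^{r+1}(1+\beta_1+\cdots+\beta_r)^2,
\end{equation}
and put $N=4M^2$ and $\nu=(b_1\cdots b_r)^2$.

Write $\langle\bj\rangle=\sum_ij_ig_i$. For $\bj\in\{0,\ldots,4\}^r$, the integers $\langle\bj\rangle$ are distinct and lie in $[0,M/4)$. They are therefore distinct modulo $M/4$.

We say that an odd integer $d$ has \emph{label} $\lambda(d)=\bj\in\{0,1,2\}^r$ if $\ind d=\langle\bj\rangle$. If there is no such $\bj$, then $d$ is \emph{unlabelled}. A positive integer $n\equiv\nu\pmod{2M}$ is \emph{admissible} if all of its divisors are labelled. By the preceding paragraph, an admissible $n$ satisfies
\begin{equation}\label{eq:add}
\lambda(n)=(2,\ldots,2),\qquad\lambda(dd')=\lambda(d)+\lambda(d')\quad\text{whenever }dd'\mid n.
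\end{equation}

\subsection{A polynomial}

Divide $\{1,\ldots,r\}$ into blocks $B_1,\ldots,B_v$ of size $2m$. In each block, put $\varepsilon_i=1$ for $m$ of the indices and $\varepsilon_i=-1$ for the others. Define polynomials in $z=(z_1,\ldots,z_r)$ by
$$\Lambda_a=\sum_{i\in B_a}\varepsilon_i(z_i-\beta_i),\qquad L=\sum_{a=1}^v\Lambda_a,\qquad \tilde f_j=M^vf_j\Big(\frac{\Lambda_1}M,\ldots,\frac{\Lambda_v}M\Big).$$
They have integer coefficients. They are multilinear because the blocks are disjoint. We may therefore write
\begin{equation}\label{eq:Psi}
\Psi_t(z):=L+2L^2+M\Big((\Lambda_1-Mt)^2+\sum_{j=1}^J\tilde f_j^{\,2}\Big)=\sum_{\bj\in\{0,1,2\}^r}c_{\bj}(t)z^{\bj},
\end{equation}
where each $c_{\bj}(t)\in\Z[t]$ has degree at most two.

For an integer $L$, the number $L+2L^2$ is nonnegative and vanishes only when $L=0$. Suppose that $z_i\equiv\beta_i\pmod M$ for all $i$. Then $x_a=\Lambda_a(z)/M$ is an integer and $L=Mf_1(x)$, so that
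\begin{equation}\label{eq:equiv}
\Psi_t(z)=0\quad\Longleftrightarrow\quad x\text{ solves \eqref{eq:system}}.
\end{equation}

For positive $n\equiv\nu\pmod{2M}$, put
$$b_t(n)=\sum_{\substack{d\mid n\\ d\text{ labelled}}}c_{\lambda(d)}(t)\,d^s,\qquad
w(n)=\sum_{\substack{d\mid n\\ d\text{ unlabelled}}}d^s.$$
Clearly $w(n)=0$ exactly when $n$ is admissible. If $p_i\equiv b_i\pmod M$ are primes, then they are distinct, the integer $(p_1\cdots p_r)^2$ is admissible, and
\begin{equation}\label{eq:value}
b_t\big((p_1\cdots p_r)^2\big)=\Psi_t(p_1^s,\ldots,p_r^s).
\end{equation}

\subsection{Excluding the other factorizations}

Admissible integers can have many other shapes. For example, $p_1^2$ may be replaced by two primes in the same class, or $p_1^2p_2^2$ by a single prime. The term $L+2L^2$ in \eqref{eq:Psi} is there to rule these out.

\begin{lemma}\label{le:rigid}
If $n$ is admissible and $b_t(n)=0$, then $t\in S$.
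\end{lemma}

\begin{proof}
Write $n=un'$, where the prime factors of $u$ have label $\mathbf 0$ and those of $n'$ do not. By \eqref{eq:add},
$$b_t(n)=\sigma_s(u)\,T,\qquad\text{where }T=\sum_{d\mid n'}c_{\lambda(d)}(t)\,d^s.$$
Thus $T=0$. Also $\lambda(n')=(2,\ldots,2)$, so $n'$ has at most $2r$ prime factors counted with multiplicity, and at most $4^r$ divisors. Put
$$\mu(\bj)=\sum_{\substack{d\mid n'\\ \lambda(d)=\bj}}\epsilon(d).$$
Then $\mu(\mathbf0)=1$ and $\sum_{\bj}|\mu(\bj)|\le4^r$.

Since $s$ is odd, we have $d^s\equiv\epsilon(d)\beta^{\lambda(d)}\pmod M$ for $d\mid n'$. Hence, modulo $M$, the number $T$ is obtained from $L+2L^2$ on replacing each monomial $z^{\bj}$ by $\mu(\bj)\beta^{\bj}$. This gives
\begin{equation}\label{eq:cong}
\begin{aligned}
0\equiv{}&\sum_{i=1}^r\varepsilon_i\beta_i\big(\mu(\be_i)-1\big)\\
&+2\sum_{i,i'=1}^r\varepsilon_i\varepsilon_{i'}\beta_i\beta_{i'}\big(\mu(\be_i+\be_{i'})-\mu(\be_i)-\mu(\be_{i'})+1\big)\pmod M.
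\end{aligned}
\end{equation}

The right-hand side is a linear combination of the numbers $\beta_i$ and $\beta_i\beta_{i'}$ $(i\le i')$, with integer coefficients of absolute value at most $4^{r+1}$. By \eqref{eq:M}, it is smaller than $M$ in absolute value, so it equals zero. These numbers are distinct powers of $5^{s(r+1)}$, and $5^{s(r+1)}>4^{r+1}$. Hence every coefficient is zero. The coefficients of $\beta_i$ and $\beta_i^2$ yield
$$\mu(\be_i)=\mu(2\be_i)=1\qquad(1\le i\le r).$$

By \eqref{eq:add}, a divisor of $n'$ with label $\be_i$ is prime, and there are at most two such divisors. As $\mu(\be_i)=1$, there is exactly one, say $p_i$, and $\epsilon(p_i)=1$. Thus $p_i\equiv b_i\pmod M$.

As $\mu(2\be_i)\ne0$, some divisor of $n'$ has label $2\be_i$. It is either $p_i^2$ or a prime. If it were a prime, the $i$-th coordinate of $\lambda(n')$ would be at least $3$. So $p_i^2\mid n'$ for every $i$, and \eqref{eq:add} forces $n'=(p_1\cdots p_r)^2$.

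It follows that $\Psi_t(p_1^s,\ldots,p_r^s)=T=0$. Now \eqref{eq:equiv} shows that $t\in S$.
\end{proof}

\begin{lemma}\label{le:exist}
If $t\in S$, then $b_t(n)=0$ for infinitely many admissible $n$.
\end{lemma}

\begin{proof}
Let $x$ solve \eqref{eq:system}. For a block $B_a$, let $\beta^+$ and $\beta^-$ be the sums of the $\beta_i$ with $i\in B_a$ and with $\varepsilon_i=1$ and $\varepsilon_i=-1$, respectively. Let $Y$ be a large integer, and apply Lemma \ref{le:hua} to
$$\beta^++M(Y+x_a)\qquad\text{and}\qquad\beta^-+MY.$$
We obtain primes $p_i\equiv b_i\pmod M$ with $\Lambda_a(p_1^s,\ldots,p_r^s)=Mx_a$ for every $a$. By \eqref{eq:equiv} and \eqref{eq:value}, the integer $n=(p_1\cdots p_r)^2$ satisfies $b_t(n)=0$. It tends to infinity with $Y$.
\end{proof}

\subsection{The proof of Theorem \ref{th:zero}}\label{sec:forms}

By Lemma \ref{le:eis}(i), there are forms $F_0^*,F_1^*,F_2^*,W^*\in M_k(\Gamma_0(N))$ with integer coefficients such that, for $n\equiv\nu\pmod{2M}$, the $n$-th coefficients of $F_0^*+tF_1^*+t^2F_2^*$ and $W^*$ are $b_t(n)$ and $w(n)$.

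Let $F_i$ be the part of $F_i^*$ supported on this progression. Let $W$ agree with $W^*$ on the progression and with $V^{k/2}$ off it. By Lemma \ref{le:eis}(ii), these four series lie in $M_k(\Gamma_1(N))$.

All coefficients of $V^{k/2}$ are positive, by the four squares theorem. Hence the $n$-th coefficient of $F_0+tF_1+t^2F_2+\sqrt{-1}\,W$ vanishes if and only if $n$ is admissible and $b_t(n)=0$. Lemmas \ref{le:rigid} and \ref{le:exist} give the first assertion of the theorem. For the second, take a set $S$ for which membership is undecidable. \qed

\section{Signs}

We turn to Theorem \ref{th:sign}. We keep the system \eqref{eq:system}, but none of the other notation of Section \ref{sec:zero}. Put
$$r=4v+1,\qquad w=3r,\qquad\mathcal J=\{0,1,2,3\}^r.$$
Note that $w$ is odd. Choose distinct odd primes $c_1,\ldots,c_r$, and let
$$C=(c_1\cdots c_r)^3,\qquad\kappa_{\bj}=\prod_{i=1}^r\Big(\frac{c_i^w}{C}\Big)^{j_i},\qquad u_l(x)=\frac{x^w}{n^l}\quad(0\le l\le w).$$
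The positive rational numbers $\kappa_{\bj}$ with a given value of $|\bj|$ are distinct. For $\bj\in\mathcal J$ and $\theta>0$, define the interval
$$I_{\bj}(\theta)=\big\{x>0:|u_{|\bj|}(x)-\kappa_{\bj}|\le n^{-\theta}\big\}.$$
We always have $1\in I_{\mathbf0}(\theta)$ and $n\in I_{(3,\ldots,3)}(\theta)$. Estimates in this section refer to $n\to\infty$. They are independent of $t$ until a value of $t$ is fixed at the end of the proof.

\subsection{Two constructions of polynomials}

Put $\theta_0=1/(5w)$.

\begin{lemma}\label{le:penalty}
There exist $\theta_1\in(0,\theta_0]$ and $\Pi\in\Q[x^2,n,n^{-1}]$, nonnegative for all real $x$ and $n>0$, such that for $1\le x\le n$,
$$\Pi\ll n^{-1}\quad\text{if }x\in\bigcup_{\bj}I_{\bj}(\theta_0),\qquad\qquad
\Pi\gg n\quad\text{if }x\notin\bigcup_{\bj}I_{\bj}(\theta_1).$$
\end{lemma}

\begin{proof}
Let $\Pi_l=\prod_{|\bj|=l}(u_l(x)^2-\kappa_{\bj}^2)^2$. There is a constant $K_0>0$ such that $\Pi_l\ll n^{K_0}$ for $1\le x\le n$ and all $l$. Choose positive integers $h_0,\ldots,h_w$ successively so that
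$$2\theta_0h_l\ge3+K_0(h_0+\cdots+h_{l-1}),$$
and put $\Pi=n^2\prod_{l=0}^w\Pi_l^{h_l}$.

Suppose that $x\in I_{\bj}(\theta_0)$ with $|\bj|=l$. Then $\Pi_l\ll n^{-2\theta_0}$. For $l'>l$ we have $u_{l'}(x)\ll n^{-1}$, and so $\Pi_{l'}\ll1$. The choice of $h_l$ now gives $\Pi\ll n^{-1}$.

If $x$ lies in none of the $I_{\bj}(\theta_1)$, then $|u_{|\bj|}(x)^2-\kappa_{\bj}^2|\ge\kappa_{\bj}n^{-\theta_1}$ for every $\bj$. Hence $\Pi\gg n$, provided that $2\theta_1\sum_{\bj}h_{|\bj|}\le1$.
\end{proof}

The sums \eqref{eq:shape} involve only odd powers $d^3,d^5,\ldots$ of the divisors. The next lemma shows that these suffice to imitate a different polynomial on each interval.

\begin{lemma}\label{le:interp}
Given $R_{\bj}\in\Q[x,n,n^{-1}]$ for $\bj\in\mathcal J$, there exists $Q\in x^3\Q[x^2,n,n^{-1}]$ such that
$$Q=R_{\bj}+O(n^{-1})\quad\text{on }I_{\bj}(\theta_1),\qquad\text{for every }\bj\in\mathcal J.$$
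\end{lemma}

\begin{proof}
Starting from $Q_{-1}=0$, we construct $Q_l\in x^3\Q[x^2,n,n^{-1}]$ with the required property for all $|\bj|\le l$.

Suppose that $Q_{l-1}$ is known, and put $D_{\bj}=R_{\bj}-Q_{l-1}$ for $|\bj|=l$. Choose $K_1$ such that $D_{\bj}(x)\ll n^{K_1}$ for $|x|\le2n$. This range contains all of our intervals. Choose $h\ge3$ with $\theta_1h\ge K_1+1$. By the Chinese remainder theorem, there are $H_{\bj}\in\Q[u]$ such that, for all $\bj'\in\mathcal J$ with $|\bj'|=l$,
$$H_{\bj}\equiv0\pmod{u^h(u+\kappa_{\bj'})^h},\qquad H_{\bj}\equiv\delta_{\bj\bj'}\pmod{(u-\kappa_{\bj'})^h}.$$
Here $\delta_{\bj\bj'}$ is the Kronecker delta. Put
$$G_{\bj}(x)=H_{\bj}(u_l(x))D_{\bj}(x),\qquad Q_l(x)=Q_{l-1}(x)+\sum_{|\bj|=l}\big(G_{\bj}(x)-G_{\bj}(-x)\big).$$
Then $Q_l$ is odd in $x$ and divisible by $x^3$.

Since $w$ is odd, $u_l(-x)=-u_l(x)$. For $x\in I_{\bj'}(\theta_1)$ with $|\bj'|=l$, we therefore have
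$$G_{\bj}(x)=\delta_{\bj\bj'}D_{\bj}(x)+O(n^{K_1-\theta_1h}),\qquad G_{\bj}(-x)=O(n^{K_1-\theta_1h}).$$
Thus $Q_l=R_{\bj'}+O(n^{-1})$ there. If instead $|\bj'|<l$, then $u_l(x)\ll n^{-1}$, and so $Q_l-Q_{l-1}\ll n^{K_1-h}\ll n^{-1}$. This completes the induction, and we take $Q=Q_w$.
\end{proof}

\subsection{Labelling divisors by size}

Call a large integer $n$ \emph{regular} if each of its divisors $d$ lies in some $I_{\bj}(\theta_1)$. In that case we write $\lambda(d)=\bj$, and we have
$$d^w=\kappa_{\bj}\,n^{|\bj|}(1+o(1)).$$
There are finitely many labels, and the $c_i$ are distinct primes. Comparing first the powers of $n$ and then the constants, we see that for large $n$ the label is unique, and that
$$\lambda(dd')=\lambda(d)+\lambda(d')\qquad\text{whenever }dd'\mid n.$$
Moreover, $\lambda(n)=(3,\ldots,3)$, and only $d=1$ has label $\mathbf0$.

It follows that a regular $n$ has at most $w$ prime factors counted with multiplicity, whence $\sigma_0(n)\le2^w$. We call $n$ \emph{complete} if it is regular and $\sigma_0(n)=2^w$. A complete $n$ is a product of $w$ distinct primes, with exactly three of each label $\be_i$. These primes are odd because $n$ is large.

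For complete $n$, let $X_i$ be the sum of the three prime factors with label $\be_i$, and put
\begin{equation}\label{eq:za}
z_a=\tfrac12\big(c_{2a}X_{2a-1}-c_{2a-1}X_{2a}\big)\in\Z\qquad(1\le a\le2v).
\end{equation}
Write $z'=(z_1,\ldots,z_v)$ and $z''=(z_{v+1},\ldots,z_{2v})$, and define
\begin{align*}
D(n)&=\sum_{a=1}^v(z_a-z_{v+a})^2,\\
\Phi_t(n)&=2(z_1-t)(z_{v+1}-t)+2\sum_{j=1}^Jf_j(z')f_j(z'')-1=\sum_{i=0}^2t^i\,\Phi^{(i)}(n).
\end{align*}
If $D(n)=0$, then $z'=z''$, and therefore
\begin{equation}\label{eq:Phi}
\Phi_t(n)=-1\ \text{ if $z'$ solves \eqref{eq:system}},\qquad\Phi_t(n)\ge1\ \text{ otherwise}.
\end{equation}

As polynomials in $X_1,\ldots,X_r$, the $\Phi^{(i)}$ are multilinear and $D$ is a quadratic form. For complete $n$ and $B\subseteq\{1,\ldots,r\}$, we have
$$\prod_{i\in B}X_i=\sum_{\substack{d\mid n\\ \lambda(d)=\sum_{i\in B}\be_i}}d,\qquad
X_i^2=\sum_{\substack{d\mid n\\ \lambda(d)=\be_i}}d^2+2\sum_{\substack{d\mid n\\ \lambda(d)=2\be_i}}d.$$
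Hence $D(n)$ and each $\Phi^{(i)}(n)$ can be written as
\begin{equation}\label{eq:labelsum}
\sum_{d\mid n}R_{\lambda(d)}(d)
\end{equation}
with fixed polynomials $R_{\bj}\in\Q[x]$ of degree at most two. We use these expressions to define $D(n)$ and $\Phi^{(i)}(n)$ for all regular $n$. They are then $O(n^2)$.

The quantity $2^w-\sigma_0(n)$ also has the form \eqref{eq:labelsum}, with $R_{\mathbf0}=2^w-1$ and $R_{\bj}=-1$ for $\bj\ne\mathbf0$.

\subsection{The proof of Theorem \ref{th:sign}}

Let $\mathcal E$ be the $\Q$-vector space of sequences
$$n\longmapsto\sum_{d\mid n}Q(d,n),\qquad Q\in x^3\Q[x^2,n,n^{-1}].$$
By Lemma \ref{le:interp} and the bound $\sigma_0(n)\le2^w$, there are $\alpha,\phi_0,\phi_1,\phi_2\in\mathcal E$ such that, for regular $n$,
\begin{align*}
\alpha(n)&=n^6\big(2^w-\sigma_0(n)\big)+n^3D(n)+O(n^{-1}),\\
\phi_i(n)&=\Phi^{(i)}(n)+O(n^{-1}).
\end{align*}
Choose an integer $K\ge1$ such that these four sequences are $O(n^K)$ for all $n$, and put
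$$\gamma(n)=\sum_{d\mid n}d^3\,\Pi(d,n)^{K+3}.$$
This sequence is nonnegative and belongs to $\mathcal E$.

We claim that for large $n$,
\begin{equation}\label{eq:dom}
\alpha(n)+\gamma(n)>|\phi_0(n)|+|\phi_1(n)|+|\phi_2(n)|,
\end{equation}
unless $n$ is complete and $D(n)=0$. There are three cases.
\begin{itemize}
\item If $n$ is not regular, then $\gamma(n)\gg n^{K+3}$ by Lemma \ref{le:penalty}, while the other terms are $O(n^K)$.
\item If $n$ is regular but not complete, then $\alpha(n)\ge n^6-O(n^5)$ and $\phi_i(n)\ll n^2$.
\item If $n$ is complete and $D(n)\ne0$, then $D(n)\ge1$. Hence $\alpha(n)\ge n^3-O(1)$, and again $\phi_i(n)\ll n^2$.
\end{itemize}

Fix $n_0$ beyond which all of the above holds. Let $\mathcal N$ be the set of complete $n>n_0$ with $D(n)=0$. Its elements have exactly $w$ prime factors, so it has density zero. For a positive integer $K'$, put
$$\rho(n)=\alpha(n)+\gamma(n)+K'n^{-4}\sigma_3(n).$$
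Then $\rho\in\mathcal E$, and the last term lies between $K'/n$ and $2K'/n$. If $K'$ is large enough, then
\begin{align*}
\rho(n)&>\sum_{i=0}^2|\phi_i(n)|&&\text{for all }n\notin\mathcal N,\\
\rho(n)&\ge\sum_{i=0}^2|\phi_i(n)-\Phi^{(i)}(n)|&&\text{for all }n\in\mathcal N.
\end{align*}
Indeed, the first inequality follows from \eqref{eq:dom} apart from the finitely many $n\le n_0$. The second holds because $\alpha(n)\ll n^{-1}$ on $\mathcal N$.

Now define
$$\tilde a_t(n)=(1+t^2)\rho(n)+\phi_0(n)+t\phi_1(n)+t^2\phi_2(n).$$
Since $|t|^i\le1+t^2$ for $0\le i\le2$, we obtain, for every $t\in\Z$,
\begin{equation}\label{eq:lower}
\tilde a_t(n)>0\quad(n\notin\mathcal N),\qquad\qquad\tilde a_t(n)\ge\Phi_t(n)\quad(n\in\mathcal N).
\end{equation}
If $t\notin S$, then \eqref{eq:Phi} and \eqref{eq:lower} show that $\tilde a_t(n)>0$ for all $n\ge1$.

Next, fix $t\in S$ and a solution $x$ of \eqref{eq:system}, and put $x_{v+a}=x_a$ for $1\le a\le v$. Since the $c_i$ are pairwise coprime, there are even integers $y_1,\ldots,y_r$ with
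$$c_{2a}y_{2a-1}-c_{2a-1}y_{2a}=2x_a\qquad(1\le a\le2v).$$
Let $Y$ be a large odd integer. By Lemma \ref{le:three}, the odd number $3c_iY+y_i$ is a sum of three distinct primes of size $c_iY(1+O(Y^{-1/4}))$. Let $n$ be the product of these $w$ primes, which are all distinct. Then $n=CY^w(1+O(Y^{-1/4}))$.

A divisor $d$ of $n$ that contains $j_i$ primes from the $i$-th triple satisfies
$$u_{|\bj|}(d)=\kappa_{\bj}+O(n^{-1/(4w)}).$$
For large $Y$ it therefore lies in $I_{\bj}(\theta_0)\subseteq I_{\bj}(\theta_1)$. So $n$ is complete, with $X_i=3c_iY+y_i$, and \eqref{eq:za} gives $z'=z''=x$. Hence $n\in\mathcal N$ and $\Phi_t(n)=-1$.

For these $n$, Lemma \ref{le:penalty} gives $\gamma(n)\ll n^3n^{-K-3}\ll n^{-1}$. Consequently,
$$\tilde a_t(n)=-1+O_t(n^{-1}).$$
Letting $Y\to\infty$, we obtain infinitely many negative values. By \eqref{eq:lower}, all nonpositive values occur in the density zero set $\mathcal N$.

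Finally, multiply $\rho+\phi_0$, $\phi_1$ and $\rho+\phi_2$ by one suitable positive integer and one large power of $n$. The resulting sequences $A_0,A_1,A_2$ have the form \eqref{eq:shape}, and $a_t(n)$ has the same sign as $\tilde a_t(n)$. \qed

\section{Some applications}\label{sec:app}

Throughout this section, $S$ is a computably enumerable set for which membership is undecidable. We begin with vanishing.

\begin{theorem}\label{th:app1}
Neither of the following problems has an algorithmic solution.
\begin{enumerate}[\rm(i)]
\item Fix an even $k\ge2$. Given an arithmetic progression and a $\Z[\sqrt{-1}]$-linear combination of eta-quotients of weight $k$, decide whether some Fourier coefficient with index in the progression vanishes.
\item Given modular forms $\sum a(n)q^n$ of weight $2$ and $\sum b(n)q^n$ of weight $4$ on $\Gamma_1(N)$, both with rational integer coefficients, decide whether $a(n)=b(n)$ for some $n$.
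\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take the forms $F_0^*+tF_1^*+t^2F_2^*+\sqrt{-1}\,W^*$ of Section \ref{sec:forms} and the progression of positive $n\equiv\nu\pmod{2M}$. Apply Lemma \ref{le:eta} to the four fixed forms and clear denominators.

For (ii), carry out Section \ref{sec:zero} with $k=2$. Let $W_4\in M_4(\Gamma_1(N))$ be constructed like $W$, with the same labels, but with $d^3$ in place of $d$ and $V^2$ in place of $V$. Its coefficients vanish at admissible $n$, and they are positive off the progression.

Suppose that $n$ lies in the progression but is not admissible. If $d\mid n$ is unlabelled, then so is $n/d$, because $\lambda(n)=(2,\ldots,2)$. Hence the $n$-th coefficient of $W_4$ is at least $n^{3/2}$. On the other hand,
$$b_t(n)\ll(1+t^2)\sigma_1(n)\ll(1+t^2)n^{3/2}.$$
So, for a large fixed integer $K$, the forms $F_0+tF_1+t^2F_2$ and $K(1+t^2)W_4$ have the same $n$-th coefficient exactly when $n$ is admissible and $b_t(n)=0$. By Lemmas \ref{le:rigid} and \ref{le:exist}, such an $n$ exists if and only if $t\in S$.
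\end{proof}

For the last statement, recall from \cite{CIO} the MacMahonesque partition functions
$$M_{(v_1,\ldots,v_a)}(n)=\sum m_1^{v_1}\cdots m_a^{v_a}.$$
The sum runs over the partitions $n=m_1s_1+\cdots+m_as_a$ with part sizes $0<s_1<\cdots<s_a$ and multiplicities $m_i\ge1$.

\begin{theorem}\label{th:app2}
In each of the following classes of sequences, indexed by $n\ge1$, nonnegativity, eventual nonnegativity and eventual periodicity of the signs are all undecidable:
\begin{enumerate}[\rm(i)]
\item the sums $\sum_iP_i(n)g_i(n)$, where $P_i\in\Z[x]$ and each $\sum_ng_i(n)q^n$ is a holomorphic eta-quotient of level $4$;
\item the Fourier coefficients of elements of $\Z[E_2,E_4,E_6]$;
\item the linear combinations of MacMahonesque partition functions with constant integer coefficients.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{th:sign}, the sequence $a_t(n)$ has any one of the three properties if and only if $t\notin S$. It suffices to show that every sum \eqref{eq:shape} has a positive integer multiple in each class.

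For (i), the Eisenstein series $E_{2j+2}$ with $j\ge1$ is a rational linear combination of the holomorphic eta-quotients $U^aV^b$. For (ii), the ring $\Q[E_2,E_4,E_6]$ contains every $E_{2j+2}$ and is stable under $q\,d/dq$. For (iii), we have $\sigma_j=M_{(j)}$, and the rational span of the MacMahonesque functions is stable under multiplication by $n$, by a theorem of Bachmann and K\"uhn \cite[Theorem 1.7]{BK}; see also \cite{CIO}.
\end{proof}

The forms in (ii) can be taken from one fixed space of bounded weight. In that space the bound of Jenkins and Rouse therefore has no analogue: the index of the first negative coefficient is not bounded by any computable function of the polynomial that defines the form.

\end{document}
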